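\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Abelian Surfaces and the KP Flows}
\author{Claude}
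\date{Autonomous unpublished manuscript}

\setcounter{section}{-1}
\begin{abstract}
Abelian subvarieties of Jacobians which are tangent to the flows of the
KP hierarchy are studied. It is proved that every abelian surface, with
an arbitrarily prescribed tangent direction, can be embedded in the
Jacobian of a curve of any genus $g\ge 4$ so that this direction becomes
the first KP flow. The pointed curves obtained from a single surface and
a single direction are dense in the moduli space. This produces abelian
solutions of the KP equation in the range left open by Krichever and
Shiota. The density theorem is shown to fail in every higher dimension.
Finally, the abelian solitons of Donagi and Previato are shown to exist,
and to be dense, whenever their expected number of moduli is nonnegative.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec: intro}

\noindent\textbf{0.1}
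A smooth complex projective curve $\Gamma$ of genus $g$, a point
$P\in\Gamma$ and a local coordinate at $P$ determine constant vector
fields $U_1,U_2,\dots$ on the Jacobian $\Jac(\Gamma)$. They are the
flows of the \emph{Kadomtsev--Petviashvili (KP) hierarchy}, and together
they sweep out the whole Jacobian (\cite{K1}, \cite{Mul}). The first
flow $U_1$ is the translation in the space variable $x$. Geometrically,
it is the tangent vector at $P$ to the Abel--Jacobi image of $\Gamma$.
Let us denote by
$$
X(\Gamma,P)\subset\Jac(\Gamma)
$$
the Zariski closure of its orbit through the origin. This is an abelian
subvariety, and it can be much smaller than the Jacobian.

The case $\dim X(\Gamma,P)=1$ is the theory of \emph{elliptic solitons}
(\cite{AMM}, \cite{K2}, \cite{TV}). The curves which occur are the
spectral curves of the elliptic Calogero--Moser system, also known as
tangential covers. Every elliptic curve arises as $X(\Gamma,P)$, and it
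does so for curves of arbitrarily large genus. Colombo, Pirola and
Previato \cite{CPP} proved that the elliptic solitons are dense in the
moduli space (see also \cite{GK}).

\medskip
\noindent\textbf{0.2}
Krichever and Shiota \cite{KS1} replaced the elliptic curve by an
abelian variety $A$ of dimension $n$ with a vector $U\in\Lie A$. They
call a solution of the KP equation \emph{abelian} if, up to a sign
convention, it has the form
\begin{equation}
u=2\,\partial_x^2\log\tau(xU+w,y,t),\qquad w\in\Lie A,
\label{eq: abelian}
\end{equation}
where $\tau(\,\cdot\,,y,t)$ is a section of a line bundle on $A$. Their
main theorem says that an abelian solution has a spectral curve, possibly
singular, and that $A=X(\Gamma,P)$ when the line $\CC U$ is Zariski
dense in $A$ and the period lattice is taken to be maximal.

This classification leaves the existence problem open. Is there any
abelian variety of dimension $n>1$ which, like an elliptic curve,
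carries solutions of unbounded genus? Besides the elliptic solitons,
the examples of \cite{KS1} are Jacobians and Prym varieties of coverings
ramified at $P$, all of which satisfy $n\ge g/2$. It is pointed out in
\cite[\S1]{KS1}, and again in \cite[\S8]{KS2}, that no example with
$1<n<g/2$ was known. One cannot simply imitate the elliptic theory with
a base curve of higher genus, because Treibich \cite{T} has shown that a
nontrivial tangential cover of such a curve has degree two.

We shall prove that \emph{every} abelian surface, with \emph{every}
direction, behaves like an elliptic curve in this respect (see
Theorem~\ref{thm: surface} and Corollary~\ref{cor: solutions} below):

\begin{thm}
\label{A}
Let $A$ be an abelian surface, $U\in\Lie A$ a nonzero vector, and
$g\ge4$. The pointed curves $(\Gamma,P)$ for which there is an embedding
of abelian varieties $A\hookrightarrow\Jac(\Gamma)$ taking the line
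$\CC U$ to the line $\CC U_1$ are dense in the moduli space $\cM_{g,1}$
for the classical topology.
\end{thm}

\noindent
If $U$ is not tangent to an elliptic curve in $A$, then
$X(\Gamma,P)=A$ for all these curves. Thus there are abelian solutions
with $n=2$ and $g$ arbitrarily large.

\medskip
\noindent\textbf{0.3}
Dimension two is the exact limit for a statement of this kind, although
weaker existence theorems persist beyond it (see
Theorems~\ref{thm: nondense} and~\ref{thm: threefold} and
Proposition~\ref{prop: cyclic} below):

\begin{thm}
\label{B}
Let $n\ge3$.
\begin{enumerate}
\item For almost every pair $(A,U)$ of dimension $n$ and for every $g$,
the pointed curves admitting a homomorphism $A\to\Jac(\Gamma)$ with
finite kernel which takes $\CC U$ to $\CC U_1$ are not Zariski dense in
$\cM_{g,1}$.
\item If $n=3$, then every pair $(A,U)$ admits such a homomorphism
with $g=6$.
\item There is a pointed curve with $\dim X(\Gamma,P)=n$ and $g>2n$.
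\end{enumerate}
\end{thm}

\noindent
Hence the range $1<n<g/2$ contains examples for every $n\ge2$. We do
not know whether an arbitrary pair of dimension $n\ge4$ admits a
homomorphism as in (1) for some curve.

\medskip
\noindent\textbf{0.4}
A different generalization of the elliptic solitons was proposed by
Donagi and Previato \cite{DP}. A pointed curve is a \emph{$k$-abelian
soliton} if its Jacobian has an abelian subvariety of dimension $k<g$
which is tangent to all of $U_1,\dots,U_k$. They posed the problem of
describing the moduli of these curves. For $k>1$ they obtained examples
with $g=k+1$, the \emph{coelliptic} solitons, and they showed that
several natural constructions by coverings give nothing more. The
expected number of moduli is $3g-2-2k(g-k)$. We prove that the solitons
exist whenever this number allows it (see Theorem~\ref{thm: solitons}
below):

\begin{thm}
\label{C}
If $1\le k<g$ and $2k(g-k)\le 3g-2$, then the $k$-abelian solitons are
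dense in $\cM_{g,1}$. In particular, abelian solitons which are neither
elliptic nor coelliptic exist for
$$
(k,g)=(2,4),\ (2,5),\ (2,6),\ (3,5),\ (4,6).
$$
\end{thm}

\medskip
\noindent\textbf{0.5}
Our curves are not constructed as coverings. We show that a period map
is open somewhere, and then approximate real periods by rational ones.
This principle is due to Green (see \cite{CHM}). Colombo and Pirola
\cite{CP} used it to prove that Jacobians with an abelian subvariety of
dimension at most three are dense, and \cite{CPP} is the closest
predecessor of the present work. Three further ingredients are needed
here. The first is the observation that fixing an abelian surface
together with a direction imposes exactly $3g-2$ conditions, whose
independence can be read off at a hyperelliptic curve with a
non-Weierstrass point. The second is a lemma on lattices which replaces
isogenies by embeddings. The third, used for Theorem~\ref{C}, is a
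monodromy argument which allows us to treat the conjugate Hodge
filtration as an independent variable. Part (1) of Theorem~\ref{B} rests
on a theorem of Baldi, Klingler and Ullmo \cite{BKU}.

\medskip
\noindent\textbf{0.6}
Section~\ref{sec: flag} expresses the tangency conditions in terms of
Hodge structures and computes their variation. Theorem~\ref{A} is proved
in Section~\ref{sec: surface}, and Theorem~\ref{B} in
Section~\ref{sec: higher}. The abelian solitons are the subject of
Section~\ref{sec: solitons}. We work over $\CC$, and all curves are
smooth, connected and projective. Unless the Zariski topology is named,
density refers to the classical topology.

\section{The osculating flag of a pointed curve and its variation}
\label{sec: flag}

In this section we locate the KP flows in the first cohomology group of
the curve, and determine how they move when the curve is deformed.

Let $(\Gamma,P)$ be a pointed curve of genus $g\ge2$ with canonical
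bundle $K$. We put
$$
H=H^1(\Gamma,\ZZ),\qquad E(\alpha,\beta)=\int_\Gamma\alpha\wedge\beta,
\qquad F=H^0(K)\subset H_\CC .
$$
The Hermitian form $h(\alpha,\beta)=iE(\alpha,\overline\beta)$ is
positive definite on $F$. The Jacobian is $H_\CC/(F+H)$, and its Lie
algebra is $H_\CC/F=H^1(\cO_\Gamma)$. For $k\ge1$ let
$$
F^{(-k)}=H^0\big(K(-kP)\big),\qquad F^{(k)}=\big(F^{(-k)}\big)^\perp ,
$$
where $\perp$ always denotes the annihilator for the alternating form.
Thus $F^{(-k)}\subset F\subset F^{(k)}$.

If $z$ is a local coordinate at $P$, then the flow $U_j$ is, up to a
constant factor, the class in $H^1(\cO_\Gamma)$ of the cocycle $z^{-j}$.
Serre duality pairs this class with $\beta\in F$ to give
$\Res_P z^{-j}\beta$. Therefore
\begin{equation}
\CC U_1+\dots+\CC U_k=F^{(k)}/F .
\label{eq: flows}
\end{equation}

A differential whose only pole is at $P$ has no residue, so its periods
define a class in $H_\CC$.

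\begin{lem}
\label{lem: second kind}
If $h^0(kP)=1$, then the passage to the cohomology class is an
isomorphism $H^0\big(K((k+1)P)\big)\cong F^{(k)}$.
\end{lem}

\begin{proof}
Let $\eta\in H^0\big(K((k+1)P)\big)$, and let $\psi$ be a primitive of
$\eta$ near $P$. It has a pole of order at most $k$. The reciprocity law
gives $E(\beta,\eta)=\pm2\pi i\Res_P\psi\beta$ for $\beta\in F$, so the
class of $\eta$ lies in $F^{(k)}$. If this class is zero, then $\eta$ is
the differential of an element of $H^0(kP)$, and hence $\eta=0$. Both
spaces have dimension $g+k$ by the Riemann--Roch formula.
\end{proof}

We identify these two spaces from now on. The hypothesis always holds
for $k=1$. Note that the product of an element of $F^{(-k)}$ and an
element of $F^{(k)}$ belongs to $H^0\big(K^2(P)\big)$.

\begin{Def}
\label{def: tangential}
A \emph{pair} $(A,U)$ of dimension $n$ consists of an abelian variety $A$
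of dimension $n$ and a nonzero vector $U\in\Lie A$. A homomorphism
$A\to\Jac(\Gamma)$ is said to be \emph{tangential} at $P$ if its kernel
is finite and its differential takes $\CC U$ to $\CC U_1$.
\end{Def}

Given a pair, put $\Lambda=H_1(A,\ZZ)$. Let $\Phi$ be the kernel of the
natural map $\Lambda_\CC\to\Lie A$, and let $\Phi^{(1)}$ be the inverse
image of $\CC U$. A polarization of $A$ is given by an integral
alternating form $E_0$ on $\Lambda$ for which $\Phi$ is isotropic. We fix
its sign so that $h_0(v,w)=iE_0(v,\overline w)$ is positive definite on
$\Phi$. The annihilator $\Phi^{(-1)}$ of $\Phi^{(1)}$ is a hyperplane in
$\Phi$.

Homomorphisms of abelian varieties are the same as morphisms of their
Hodge structures. By (\ref{eq: flows}), a tangential homomorphism is
therefore an injective linear map $\iota:\Lambda\to H$ whose
complexification satisfies
\begin{equation}
\iota(\Phi)\subset F,\qquad \iota\big(\Phi^{(1)}\big)\subset F^{(1)} .
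\label{eq: tangential}
\end{equation}
It is an embedding if and only if $\iota$ is \emph{primitive}, that is,
injective modulo every prime.

Let $\cT$ be the Teichm\"uller space of pointed curves of genus $g$. It
is a connected complex manifold of dimension $3g-2$, and its cotangent
space at $(\Gamma,P)$ is $H^0\big(K^2(P)\big)$. If a tangent vector
$\kappa$ is represented by a Beltrami differential $\mu\,d\bar z/dz$, we
normalize the pairing by
$$
\langle\kappa,q\,dz^2\rangle=\int_\Gamma\mu\,q\;d\bar z\wedge dz .
$$
The lattice $(H,E)$ is constant over $\cT$. We indicate the dependence of
the other objects on $s\in\cT$ by a subscript. For $k\le g$, the subset
$\cT^{(k)}$ where $h^0(kP)=1$ is the complement of a proper analytic
subset, and is thus connected. Over it, the spaces $F_s^{(\pm k)}$ form
holomorphic subbundles of the trivial bundle with fiber $H_\CC$. We
need the following form of Rauch's variational formula.

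\begin{prop}
\label{prop: variation}
Let $\kappa$ be a tangent vector at a point of $\cT^{(k)}$, let
$\beta$ be a local holomorphic section of the bundle $F^{(-k)}$, and let
$\eta$ belong to the fiber of $F^{(k)}$ at this point. Then
$$
E(\partial_\kappa\beta,\eta)=\langle\kappa,\beta\eta\rangle .
$$
The same formula holds for a section $\beta$ of $F$ and for $\eta\in F$.
\end{prop}

\begin{proof}
A nonzero quadratic differential pairs nontrivially with some smooth
Beltrami differential which vanishes near $P$. Hence we can represent
$\kappa$ by such a differential $\mu\,d\bar z/dz$. For small $\epsilon$,
consider the complex structure whose $(1,0)$-forms are the multiples of
$dz+\epsilon\mu\,d\bar z$. Along this path, $\beta$ is represented by
closed forms $b_\epsilon(dz+\epsilon\mu\,d\bar z)$ which depend smoothly
on $\epsilon$. So $\partial_\kappa\beta$ is the class of the closed form
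$$
\dot\beta=\dot b\,dz+b_0\,\mu\,d\bar z .
$$
Since the complex structure does not change near $P$, the form
$\dot\beta$ is holomorphic there and vanishes at $P$ to order at least
$k$.

Let $\psi$ be a primitive of $\eta$ on a coordinate disk around $P$, and
let $\chi$ be a smooth function supported in this disk and equal to $1$
near $P$. The class of $\eta$ is represented by the smooth form
$\eta-d(\chi\psi)$, which vanishes on a smaller disk $D$. Stokes'
formula gives
$$
E(\partial_\kappa\beta,\eta)
=\int_{\Gamma\setminus D}\dot\beta\wedge\eta
\;\pm\int_{\partial D}\psi\dot\beta .
$$
If $D$ is small enough, the first term is
$\langle\kappa,\beta\eta\rangle$, and the second is zero because
$\psi\dot\beta$ is holomorphic on $D$. The last assertion is the case
$k=0$ of this computation.
\end{proof}

\section{Abelian surfaces tangent to a curve}
\label{sec: surface}

Throughout this section, $(A,U)$ is a fixed pair of dimension two with a
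polarization $E_0$, and $g\ge2$. We solve (\ref{eq: tangential}) first
for complex linear maps $\iota$, then for real ones, and finally for
integral ones.

Let $\cS$ be the set of linear maps $\iota:\Lambda_\CC\to H_\CC$ such
that $\iota^*E=cE_0$ for some $c\in\CC^*$. These maps are injective, and
$\iota\mapsto\iota^*E$ is a submersion at every injective map. Since the
alternating forms on $\Lambda_\CC$ form a space of dimension six, $\cS$
is a complex manifold of dimension $8g-5$.

\begin{Def}
The \emph{incidence space} of $(A,U)$ is
$$
\cI=\big\{(s,\iota)\in\cT\times\cS\;\big|\;
\iota(\Phi)\subset F_s,\ \iota(\Phi^{(1)})\subset F_s^{(1)}\big\}.
$$
We denote by $\pi:\cI\to\cS$ the second projection.
\end{Def}

Choose an $h_0$-orthonormal basis $e_1,e_2$ of $\Phi$ with
$e_2\in\Phi^{(-1)}$, and put $f_j=i\,\overline{e_j}$. Then
$e_1,e_2,f_1,f_2$ is a symplectic basis of $\Lambda_\CC$, and
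$\Phi^{(1)}=e_2^\perp$ is spanned by $e_1,e_2,f_1$. We describe a map
$\iota$ by the four vectors
$$
\omega_1=\iota(e_1),\quad\omega_2=\iota(e_2),\quad
\eta=\iota(f_1),\quad\xi=\iota(f_2).
$$

\begin{prop}
\label{prop: criterion}
The space $\cI$ is a complex manifold of dimension $8g-5$. The map $\pi$
is a local biholomorphism at every point where
\begin{equation}
\omega_1\cdot F+\omega_2\cdot F+\eta\cdot F^{(-1)}
=H^0\big(K^2(P)\big).
\label{eq: span}
\end{equation}
\end{prop}

\begin{proof}
Let $(s,\iota)\in\cI$. Since $E(\omega_1,\eta)=c\ne0$, we have
$\eta\notin F$, and the kernel of the linear form $E(\,\cdot\,,\eta)$ on
$F$ is $F^{(-1)}$. It follows that the fiber of $\cI$ over $s$ consists
exactly of the quadruples with
$$
\eta\in F^{(1)}\setminus F,\qquad
\omega_1\in F\setminus F^{(-1)},\qquad
\omega_2\in F^{(-1)}\setminus\{0\},
$$
and with $\xi$ subject to the three independent linear equations
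$$
E(\omega_1,\xi)=E(\eta,\xi)=0,\qquad E(\omega_2,\xi)=E(\omega_1,\eta).
$$
Thus $\cI$ is an affine bundle over an open subset of a holomorphic
vector bundle on $\cT$. Its dimension is
$$
(3g-2)+(g+1)+g+(g-1)+(2g-3)=8g-5 .
$$

It remains to see that (\ref{eq: span}) makes $d\pi$ injective. A vector
in the kernel has the form $(\kappa,0)$. For local sections $\beta$ of
$F$ and $\beta'$ of $F^{(-1)}$, the functions $E(\beta,\omega_1)$,
$E(\beta,\omega_2)$ and $E(\beta',\eta)$ vanish identically on $\cI$.
Differentiating them along $(\kappa,0)$ and applying
Proposition~\ref{prop: variation}, we find that $\kappa$ annihilates the
left-hand side of (\ref{eq: span}). Hence $\kappa=0$.
\end{proof}

Let $\cS_\RR\subset\cS$ be the set of maps which are defined over $\RR$
and have $c>0$, and put $\cI_\RR=\pi^{-1}(\cS_\RR)$.

\begin{prop}
\label{prop: real}
Over every nonempty open subset of $\cT$ there is a point of $\cI_\RR$
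at which $\pi$ is a local biholomorphism.
\end{prop}

\begin{proof}
The map $\iota$ is real if and only if $\eta=i\,\overline{\omega_1}$ and
$\xi=i\,\overline{\omega_2}$ in $H_\CC$. For a real map with
$\omega_1,\omega_2\in F$, the equation $\iota^*E=cE_0$ says that
$h(\omega_j,\omega_l)=c\,\delta_{jl}$. The condition $\eta\in F^{(1)}$
says that $\omega_1$ lies in the line $B\subset F$ which is
$h$-orthogonal to $F^{(-1)}$. Therefore
$$
\cI_\RR=\big\{(s,\omega_1,\omega_2)\;\big|\;
\omega_1\in B_s,\ \omega_2\in F_s^{(-1)},\
h(\omega_1,\omega_1)=h(\omega_2,\omega_2)>0\big\}.
$$
This is a real analytic fiber bundle over $\cT$ with fiber
$\RR_{>0}\times S^1\times S^{2g-3}$. In particular, it is a connected
real analytic manifold. The critical points of $\pi$ on it are locally
the zeros of a real analytic function, so they either fill $\cI_\RR$ or
form a nowhere dense subset. It is thus enough to find one point of
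$\cI_\RR$ which satisfies (\ref{eq: span}).

Let $\Gamma$ be a hyperelliptic curve $y^2=R(x)$ with $\deg R=2g+2$, let
$\sigma$ be its involution, and let $P=(x_0,y_0)$ with $y_0\ne0$. The
space $F$ consists of the forms $a(x)\,dx/y$ with $\deg a\le g-1$, and
$F^{(-1)}$ is defined by $a(x_0)=0$. Take a generator
$\omega_1=a_1\,dx/y$ of $B$. Then $a_1(x_0)\ne0$. Take
$\omega_2=a_2\,dx/y$, where $a_2$ is a constant multiple of
$(x-x_0)^{g-1}$ chosen so that $\omega_2$ has the same norm as
$\omega_1$. This defines a point of $\cI_\RR$.

The polynomials $a_1$ and $a_2$ are coprime, and $\deg a_2=g-1$. Hence
the only relations $a_1b_1+a_2b_2=0$ with $\deg b_j\le g-1$ are the
constant multiples of $(b_1,b_2)=(a_2,-a_1)$. Consequently
$\omega_1F+\omega_2F$ has dimension $2g-1$. All of its elements are
$\sigma$-invariant.

We do not need to compute the differential $\eta$. Since
$\eta\in F^{(1)}\setminus F$, it has a double pole at $P$, while it is
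regular at $\sigma(P)\ne P$. Thus $\eta+\sigma^*\eta\ne0$. For a nonzero
$\beta\in F^{(-1)}$ we have $\sigma^*\beta=-\beta$, and therefore
$$
\eta\beta-\sigma^*(\eta\beta)=(\eta+\sigma^*\eta)\,\beta\ne0 .
$$
So the space $\eta F^{(-1)}$, of dimension $g-1$, has no nonzero
$\sigma$-invariant element. The left-hand side of (\ref{eq: span}) then
has dimension $(2g-1)+(g-1)=3g-2$, as required.
\end{proof}

\begin{lem}
\label{lem: lattice}
The positive real multiples of the integral elements of $\cS_\RR$ are
dense in $\cS_\RR$. If $g\ge4$, the same is true for the primitive
integral elements whose constant $c$ is an integer.
\end{lem}

\begin{proof}
By Witt's theorem, the real maps with $\iota^*E=E_0$ form one orbit of
$\Sp(H_\RR)$. This orbit has a rational point, because $\Lambda_\QQ$ and
$H_\QQ$ have symplectic bases. Since $\Sp(H_\QQ)$ is dense in
$\Sp(H_\RR)$, the rational points are dense in the orbit. Clearing
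denominators, we obtain the first assertion, with integral maps $\iota$
whose constant $c$ is a positive integer.

Now let $g\ge4$ and fix such a map $\iota$. The unimodular lattice $H$
has a primitive isotropic sublattice of rank four. Let $j_0$ be an
isomorphism of $\Lambda$ onto it. For a basis
$\lambda_1,\dots,\lambda_4$ of $\Lambda$, consider the integral matrix
$$
T=\big(E(\iota\lambda_a,\,j_0\lambda_b)\big)_{a,b}.
$$
By the theory of elementary divisors, $T=G_1DG_2$ with $D$ diagonal and
$G_1,G_2\in GL_4(\ZZ)$. Put $G=G_2^{-1}\cdot{}^tG_1$ and $j=j_0\circ G$.
Then $j$ is primitive, $j^*E=0$, and the matrix
$$
\big(E(\iota\lambda_a,\,j\lambda_b)\big)_{a,b}=TG=G_1D\cdot{}^tG_1
$$
is symmetric. The symmetry means that
$E(\iota v,jw)+E(jv,\iota w)=0$ for all $v,w\in\Lambda$. Hence, for
every positive integer $M$, the map $\iota_M=M\iota+j$ satisfies
$$
\iota_M^*E=M^2c\,E_0 .
$$

Let $M$ be divisible by $c\det E_0$, and let $\ell$ be a prime. If
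$\ell$ divides $M$, then $\iota_M\equiv j$ is injective modulo $\ell$.
If not, then $\iota_M^*E$ is nondegenerate modulo $\ell$, and $\iota_M$
is again injective modulo $\ell$. Thus $\iota_M$ is primitive. Finally,
$\iota_M/M$ tends to $\iota$ as $M\to\infty$.
\end{proof}

We can now prove the main theorem.

\begin{thm}
\label{thm: surface}
Let $(A,U)$ be a pair of dimension two with a polarization. For every
$g\ge2$, the pointed curves $(\Gamma,P)$ which admit a tangential
homomorphism $A\to\Jac(\Gamma)$ are dense in $\cM_{g,1}$. For $g\ge4$,
they remain dense if we require that the homomorphism be an embedding,
and that the principal polarization of $\Jac(\Gamma)$ restrict to an
integral multiple of the given polarization of $A$.
\end{thm}

\begin{proof}
Let $\mathcal{U}\subset\cT$ be open and nonempty. By
Proposition~\ref{prop: real}, there is a nonempty open subset
$\mathcal{V}\subset\cS_\RR$ such that every $\iota'\in\mathcal{V}$
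satisfies $(s,\iota')\in\cI$ for some $s\in\mathcal{U}$. By
Lemma~\ref{lem: lattice}, $\mathcal{V}$ contains a positive multiple of
an integral map $\iota$. If $g\ge4$, we may take $\iota$ to be primitive
with $\iota^*E\in\ZZ E_0$. The conditions (\ref{eq: tangential}) are
unchanged when $\iota$ is multiplied by a nonzero scalar. Hence $\iota$
itself satisfies them at a point $s\in\mathcal{U}$, where it defines the
required homomorphism. Since $\cT\to\cM_{g,1}$ is continuous and
surjective, the theorem follows.
\end{proof}

\begin{cor}
\label{cor: solutions}
Let $A$ be an abelian surface, and let $U\in\Lie A$ be a nonzero vector
which is not tangent to an elliptic curve in $A$. For every $g\ge4$, the
KP equation
$$
3u_{yy}=\big(4u_t-6uu_x-u_{xxx}\big)_x
$$
has abelian solutions $(\ref{eq: abelian})$ on $(A,U)$ whose spectral
curves have genus $g$ and satisfy $X(\Gamma,P)=A$. These pointed curves
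are dense in $\cM_{g,1}$.
\end{cor}

\begin{proof}
Take a tangential embedding $A\subset\Jac(\Gamma)$. The hypothesis on
$U$ gives $X(\Gamma,P)=A$. Rescale the local coordinate at $P$ so that
$U_1=U$. By Krichever's theorem \cite{K1}, there is a constant $C$ such
that
$$
u=2\,\partial_x^2\log\theta(xU_1+yU_2+tU_3+Z)+C
$$
solves the KP equation for general $Z\in\Lie\Jac(\Gamma)$, where
$\theta$ is the Riemann theta function of $\Gamma$. Fix a general $Z_0$
and put
$$
\tau(w,y,t)=e^{Q(w)}\,\theta(w+yU_2+tU_3+Z_0),\qquad w\in\Lie A,
$$
where $Q$ is a quadratic form with $4Q(U)=C$. For fixed $y$ and $t$,
this is a theta function for the lattice of $A$, and
(\ref{eq: abelian}) is Krichever's solution with $Z=w+Z_0$.
\end{proof}

\begin{rem}
For a pair of dimension $n$, the count made in
Proposition~\ref{prop: criterion} gives $ng-\binom n2+(g-1)$ conditions
on a pointed curve. For $n=1$ this leaves the $g-1$ moduli of the
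tangential covers of a fixed elliptic curve. For $n=2$ it leaves none.
Indeed, each curve constructed above is an isolated solution of
(\ref{eq: tangential}) for its map $\iota$.
\end{rem}

\section{Abelian varieties of higher dimension}
\label{sec: higher}

We begin by showing that Theorem~\ref{thm: surface} has no analogue for
$n\ge3$, even up to isogeny. We then give two existence results, which
use curves with automorphisms.

Let $S$ be the moduli space of curves of genus $g$ with a symplectic
level three structure. It is smooth and connected, and its period map to
the Siegel modular variety has finite fibers by Torelli's theorem.
Consider an irreducible component $Y$ of the inverse image in $S$ of a
special subvariety of codimension $r$. If $\dim Y>3g-3-r$, then $Y$ is
\emph{atypical} in the sense of \cite{BKU}. The generic adjoint
Mumford--Tate group on $S$ is $PGSp_{2g}$, which is simple. Hence the
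geometric Zilber--Pink theorem \cite[Theorem~3.1]{BKU} has the following
consequence:
\begin{equation}
\parbox{0.82\textwidth}{the union of all the components $Y$ with
$\dim Y>\max(0,\,3g-3-r)$ is not Zariski dense in $S$.}
\label{eq: BKU}
\end{equation}

Let $\mathfrak{H}_n$ be the Siegel upper half space. A point
$(\Omega,[U])$ of $\mathfrak{H}_n\times\PP^{n-1}$ defines the pair
$\big(\CC^n/(\ZZ^n+\Omega\ZZ^n),\,U\big)$, and every pair of dimension
$n$ is isogenous to one of these.

\begin{thm}
\label{thm: nondense}
Let $n\ge3$. There is a subset $\mathcal{N}$ of measure zero in
$\mathfrak{H}_n\times\PP^{n-1}$ with the following property. For every
$g$, the curves of genus $g$ which admit, at some point, a tangential
homomorphism from a pair outside $\mathcal{N}$ lie in a proper Zariski
closed subset of $\cM_g$.
\end{thm}

\begin{proof}
We may assume that $g\ge n$. For each injective linear map
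$\iota:\ZZ^{2n}\to H$, the conditions (\ref{eq: tangential}) define a
closed analytic subset
$$
Z_\iota\subset\cT\times\mathfrak{H}_n\times\PP^{n-1}.
$$
As $g$ and $\iota$ vary, these sets have countably many irreducible
components. Put
$$
d=\dim\big(\mathfrak{H}_n\times\PP^{n-1}\big)=\tfrac12n(n+1)+n-1,
$$
and let $\mathcal{N}$ be the union of the images in
$\mathfrak{H}_n\times\PP^{n-1}$ of the components of dimension less than
$d$. It has measure zero.

Let $Z\subset Z_\iota$ be a component of dimension at least $d$. On
$Z_\iota$ we have $\Phi=\iota^{-1}(F_s)$ and
$\Phi^{(1)}=\iota^{-1}(F_s^{(1)})$, because a homomorphism with finite
kernel is injective on Lie algebras. So the projection $Z\to\cT$ is
injective. After the marked point is forgotten, we obtain a holomorphic
map $Z\to S$ whose fibers have dimension at most one.

Along $Z$, the subspace $\iota(\QQ^{2n})$ and its annihilator are
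complementary Hodge substructures of $H_\QQ$. This decomposition defines
a special subvariety of the Siegel modular variety. It is an image of
$\mathfrak{H}_n\times\mathfrak{H}_{g-n}$, so its codimension is
$r=n(g-n)$. The image of $Z$ lies in an irreducible component $Y$ of its
inverse image in $S$. Since $n\ge3$, we have
$$
\dim Y\ge d-1>3n-3\ge 3n-3-(n-3)(g-n)=3g-3-r .
$$
Thus $Y$ is one of the components in (\ref{eq: BKU}), and the theorem
follows.
\end{proof}

For $n=3$, the closed subset in Theorem~\ref{thm: nondense} cannot
always be taken to be empty.

\begin{thm}
\label{thm: threefold}
Every pair $(A,U)$ of dimension three admits a tangential homomorphism
to the Jacobian of a curve of genus six. Its image can be taken to be the
Prym variety of a double covering with two ramification points, one of
which is $P$.
\end{thm}

\begin{proof}
Let $\Gamma_0$ be a nonhyperelliptic curve of genus three with canonical
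bundle $K_0$, and let $q,q'$ be distinct points of it. We choose a line
bundle $\delta$ with
$$
\delta^2\cong\cO(q+q'),\qquad h^0\big(\delta(q)\big)=0 .
$$
This is possible because a theta divisor $\Theta$ never contains a coset
of the group of points of order dividing two. Indeed, the theta functions
with half-integral characteristics, evaluated at $2w$, form a basis of
the base point free system $|4\Theta|$ (see \cite[II.1]{Mum}).

The line bundle $L=K_0\otimes\delta(q)$ has degree six and four
sections. As $\delta(q)$ is not effective, $h^1\big(L(-a-b)\big)=0$ for
all $a,b\in\Gamma_0$. So $L$ embeds $\Gamma_0$ in $\PP^3$. A smooth sextic
on a quadric cone has genus four, and a sextic of genus three on a smooth
quadric has type $(2,4)$ and is hyperelliptic \cite[IV.6.4.1]{Ha}.
Therefore our curve lies on no quadric, which means that
\begin{equation}
\Sym^2H^0(L)\longrightarrow H^0(L^2)\quad\text{is injective.}
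\label{eq: no quadric}
\end{equation}

Let $\Gamma\to\Gamma_0$ be the double covering defined by $\delta$ and
branched at $q$ and $q'$. It has genus six. Let $\sigma$ be its
involution and $P$ the point over $q$. The fixed locus
$\cT^\sigma\subset\cT$ is a complex submanifold. Its cotangent space is
the $\sigma$-invariant part of $H^0\big(K^2(P)\big)$, which is
$H^0\big(K_0^2(q+q')\big)$ and has dimension eight.

Let $H^-\subset H$ be the anti-invariant lattice, of rank six. For
$s\in\cT^\sigma$, the invariant holomorphic differentials vanish at $P$.
Hence
$$
G'_s=F_s^{(-1)}\cap H^-_\CC\ \subset\ G_s=F_s\cap H^-_\CC
$$
is a plane in a Lagrangian subspace of $H^-_\CC$. The manifold of all
such flags has dimension $6+2=8$. We claim that $s\mapsto(G'_s,G_s)$ is
a local biholomorphism at $(\Gamma,P)$.

The anti-invariant part of $H^0\big(K(2P)\big)$ is $H^0(L)$. Write it as
$G\oplus\CC\eta$. By Proposition~\ref{prop: variation}, a tangent vector
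in the kernel of the differential annihilates the space of invariant
quadratic differentials
$$
G\cdot G+\eta\cdot G'\subset H^0\big(K^2(P)\big).
$$
By (\ref{eq: no quadric}), this space has dimension $6+2=8$. So the
tangent vector is zero, and the claim is proved.

The flags whose Lagrangian subspace is positive for $h$ form a single
open orbit of $\Sp(H^-_\RR)$. Choose a polarization $E_0$ of $A$ and a
symplectic isomorphism $\Lambda_\QQ\cong H^-_\QQ$. It takes
$(\Phi^{(-1)},\Phi)$ to a point of this orbit. Since $\Sp(H^-_\QQ)$ is
dense in $\Sp(H^-_\RR)$, the claim allows us to choose the isomorphism so
that this point is $(G'_s,G_s)$ for some $s\in\cT^\sigma$. The image of
$\Phi^{(1)}$ then annihilates both $G'_s$ and the invariant
differentials, so it lies in $F_s^{(1)}$. An integral multiple of the
isomorphism is the required tangential homomorphism.
\end{proof}

If one does not prescribe the abelian variety, then cyclic coverings
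give elementary examples with $n<g/2$ in all the remaining dimensions.

\begin{prop}
\label{prop: cyclic}
For every $n\ge3$ there is a pointed curve of genus $g>2n$ with
$\dim X(\Gamma,P)=n$.
\end{prop}

\begin{proof}
Choose $a_1,\dots,a_{n+1}\in\{1,5\}$ whose sum is not divisible by six,
and let $a_{n+2}\in\{1,\dots,5\}$ make the total sum divisible by six.
For distinct points $x_1,\dots,x_{n+2}\in\CC$, let $\Gamma$ be the smooth
model of
$$
y^6=\prod_{j=1}^{n+2}(x-x_j)^{a_j},
$$
and let $P$ be the point over $x_1$. The Hurwitz formula gives
$2g-2\ge-12+5(n+1)+3$, so that $g\ge(5n-2)/2>2n$.

Let $\chi$ and $\overline\chi$ be the two faithful characters of the
covering group. The eigenspace $H_\chi\subset H_\CC$ is the first
cohomology of a rank one local system on $\PP^1$ minus $n+2$ points, all
of whose local monodromies are nontrivial. It has dimension $n$. As the
points $x_j$ vary, it carries the monodromy representation of
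Lauricella's system, which is irreducible because no local exponent is
an integer \cite{MS}.

The rational Hodge substructure with complexification
$H_\chi\oplus H_{\overline\chi}$ defines an abelian subvariety $B$ of
dimension $n$. The covering group fixes $P$ and acts on $\CC U_1$ by a
faithful character. Hence $X(\Gamma,P)$ is contained in $B$, and is
stable under the covering group.

On the universal covering of the space of the $x_j$, consider those
subspaces of $H_\QQ$ which define, at every point, an abelian subvariety
tangent to $U_1$. They are closed under intersection. So there is a
smallest one $V$, and it is invariant under monodromy. Any other rational
subspace defines such a subvariety only along a proper analytic subset.
At a very general point, $V$ therefore defines $X(\Gamma,P)$. It follows
that $V_\CC\cap H_\chi$ is a nonzero subrepresentation of $H_\chi$. By
irreducibility it is all of $H_\chi$, and $X(\Gamma,P)=B$.
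\end{proof}

\section{Abelian solitons beyond the coelliptic case}
\label{sec: solitons}

In this section we fix $1\le k<g$, put $m=g-k$, and assume that
\begin{equation}
2km\le3g-2 .
\label{eq: range}
\end{equation}
This inequality can be written as $(2k-3)(2m-3)\le5$. It holds exactly
when $k=1$, or $m=1$, or $(k,g)$ is one of the five pairs in
Theorem~\ref{C}.

For $s\in\cT^{(k)}$ we write $L_s=F_s^{(-k)}$. This is an isotropic
subspace of dimension $m$, and $F_s^{(k)}=L_s^\perp$ has dimension
$m+2k$. Let $W_s\subset H_\RR$ be the real subspace whose
complexification is $L_s\oplus\overline{L_s}$, and put $V_s=W_s^\perp$.
Then $V_s$ is a real Hodge substructure of dimension $2k$, and
$$
V_{s,\CC}=F_s^{(k)}\cap\overline{L_s}^{\,\perp}
$$
is a complement to $L_s$ in $F_s^{(k)}$. By (\ref{eq: flows}), its image
in $H_\CC/F_s$ is the span of $U_1,\dots,U_k$. Consequently, \emph{if
$W_s$ is defined over $\QQ$, then $s$ is a $k$-abelian soliton.}

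We shall see that the variation of $W_s$ is governed by the
multiplication of $L_s$ with $V_{s,\CC}$. The latter space is
transcendental, and it leaves us no choice to make. We therefore study
first an arbitrary complement.

\begin{lem}
\label{lem: complement}
There are a point $s_0\in\cT^{(k)}$ and a complement $Z$ to $L_{s_0}$ in
$F_{s_0}^{(k)}$ for which the multiplication map
$L_{s_0}\otimes Z\to H^0\big(K^2(P)\big)$ is injective.
\end{lem}

\begin{proof}
Injectivity is an open condition on $Z$, and the complements are dense
in the Grassmannian. So it suffices to find any subspace $Z$ of dimension
$2k$ in $H^0\big(K((k+1)P)\big)$ with this property. We use the base
point free pencil trick \cite[III.3]{ACGH}: if two sections generate a
line bundle $G$, then the kernel of their multiplication with $H^0(M)$ is
$H^0(M\otimes G^{-1})$. There are four cases.

\smallskip
\noindent
(I) \emph{The case $m=1$.} Any $Z$ will do, since multiplication by a
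nonzero differential is injective.

\smallskip
\noindent
(II) \emph{The case $k=1$.} Take for $Z$ a base point free pencil in
$H^0\big(K(2P)\big)$. The kernel is $H^0\big(\cO(-3P)\big)=0$.

\smallskip
\noindent
(III) \emph{The case $k=2$, $4\le g\le6$.} Let $\Gamma$ be a general
curve. By Brill--Noether theory \cite[V]{ACGH}, $W^1_{g-1}$ has dimension
$g-4$, the locus $W^1_{g-2}+\Gamma$ is empty or has smaller dimension,
$W^2_{g-1}$ is empty, and no theta characteristic has two sections.
Hence there is a base point free line bundle $G$ of degree $g-1$ with
$$
h^0(G)=h^0(K\otimes G^{-1})=2,\qquad h^0(G^2)=g-1\le5 .
$$
Choose $P$ general with respect to $G$. Then
\begin{equation}
h^0\big(G(-2P)\big)=h^0\big(K\otimes G^{-1}(-2P)\big)
=h^0\big(G^2(-5P)\big)=0 .
\label{eq: vanishing}
\end{equation}

We claim that $h^0\big(G(a-3P)\big)=0$ for all $a\in\Gamma$. If
$h^0\big(G(a)\big)=2$, then $a$ is a base point of $G(a)$, and the claim
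follows from the first equation of (\ref{eq: vanishing}). Otherwise
$h^0\big(G(a)\big)=3$, and $a$ is one of the finitely many base points of
$K\otimes G^{-1}$. The claim then holds because $P$ is general. By Serre
duality, the claim shows that $K(3P)\otimes G^{-1}$ has no base points.

Take sections $\rho_1,\rho_2$ of this bundle without common zeros, and
put
$$
Z=\rho_1H^0(G)+\rho_2H^0(G)\subset H^0\big(K(3P)\big).
$$
The multiplication of $H^0(G)$ with $L=H^0\big(K(-2P)\big)$ has kernel
$H^0\big(K\otimes G^{-1}(-2P)\big)=0$. The multiplication of the pencil
$\langle\rho_1,\rho_2\rangle$ with $H^0\big(K\otimes G(-2P)\big)$ has
kernel $H^0\big(G^2(-5P)\big)=0$. Therefore
$$
\langle\rho_1,\rho_2\rangle\otimes H^0(G)\otimes L
\longrightarrow H^0\big(K^2(P)\big)
$$
is injective. This shows both that $\dim Z=4$ and that $Z$ has the
required property.

\smallskip
\noindent
(IV) \emph{The case $m=2$, $k=3$ or $4$.} Let $(\Gamma,P)$ be general.
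Then $P$ is not a Weierstrass point, and we claim that the pencil $L$
generates $K(-kP)$. A base point $a$ would give a nonconstant function
with polar divisor at most $kP+a$, of some degree $e\le k+1=g-1$. Such a
function has a pole of order at least $e-1$ at $P$, and hence at most
$2g+e$ finite branch points. Modulo affine transformations of the target,
it depends on at most $2g+e-2\le3g-3$ parameters. This proves the claim.

Let $\beta_1,\beta_2$ be a basis of $L$. The kernel of the multiplication
on $L\otimes F^{(k)}$ consists of the tensors
$$
\beta_1\otimes\varphi\beta_2-\beta_2\otimes\varphi\beta_1,\qquad
\varphi\in R=H^0\big((2k+1)P\big),
$$
and $\dim R=2k+2-g=k\le4$. For a linear form $\lambda$ on $F^{(k)}$,
define
$$
T_\lambda:R\longrightarrow\CC^2,\qquad
T_\lambda(\varphi)=\big(\lambda(\varphi\beta_1),\lambda(\varphi\beta_2)\big).
$$
If $\varphi,\varphi'\in R$ are independent, then $\varphi\beta_1$ is
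proportional neither to $\varphi\beta_2$ nor to $\varphi'\beta_1$. By
unique factorization, the quadratic polynomial
$$
\lambda(\varphi\beta_1)\,\lambda(\varphi'\beta_2)
-\lambda(\varphi\beta_2)\,\lambda(\varphi'\beta_1)
$$
in $\lambda$ is not zero. So for any given subspace of $R$ of dimension
at most two, $T_\lambda$ is injective on it when $\lambda$ is general.
Choose $\lambda_1$ so that $T_{\lambda_1}$ has rank two. Then choose
$\lambda_2$, independent of $\lambda_1$, so that $T_{\lambda_2}$ is
injective on $\ker T_{\lambda_1}$. The space
$Z=\ker\lambda_1\cap\ker\lambda_2$ has dimension $2k$, and $L\otimes Z$
contains no nonzero tensor of the above form.
\end{proof}

The next proposition transfers this property from a general complement to
the one imposed by Hodge theory.

\begin{prop}
\label{prop: transfer}
The points $s\in\cT^{(k)}$ at which the multiplication map
$L_s\otimes V_{s,\CC}\to H^0\big(K^2(P)\big)$ is injective are dense.
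\end{prop}

\begin{proof}
Let $\mathcal{G}$ be the projective variety of isotropic subspaces
$\Xi\subset H_\CC$ of dimension $m$. We say that
$(s,\Xi)\in\cT^{(k)}\times\mathcal{G}$ is \emph{good} if $E$ is a perfect
pairing between $L_s$ and $\Xi$, and the multiplication is injective on
$L_s\otimes\big(F_s^{(k)}\cap\Xi^\perp\big)$. The second condition says
that the natural map
$$
L_s\otimes F_s^{(k)}\longrightarrow
H^0\big(K^2(P)\big)\oplus\big(L_s\otimes\Xi^*\big)
$$
is injective. Hence the points which are not good form a closed analytic
subset $\mathcal{B}$.

Take $s_0$ and $Z$ as in Lemma~\ref{lem: complement}. The radical of $E$
on $F_{s_0}^{(k)}$ is $L_{s_0}$, so $E$ is nondegenerate on $Z$. Thus
$Z^\perp$ is a symplectic space of dimension $2m$, in which $L_{s_0}$ is
Lagrangian. Let $\Xi_0\subset Z^\perp$ be a complementary Lagrangian
subspace. Then $F_{s_0}^{(k)}\cap\Xi_0^\perp=Z$, and $(s_0,\Xi_0)$ is
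good.

Suppose now that the proposition is false. Then
$(s,\overline{L_s})\in\mathcal{B}$ for all $s$ in a nonempty open set.
Let $\overline{\cT}{}^{(k)}$ denote $\cT^{(k)}$ with the conjugate
complex structure. The map
$$
\cT^{(k)}\times\overline{\cT}{}^{(k)}\longrightarrow
\cT^{(k)}\times\mathcal{G},\qquad
(s,s')\longmapsto\big(s,\overline{L_{s'}}\big)
$$
is holomorphic. The inverse image of $\mathcal{B}$ is a closed analytic
subset which contains an open piece of the diagonal. A holomorphic
function of $s$ and $\overline{s'}$ which vanishes for $s=s'$ vanishes
identically. Since the product is connected, the inverse image is the
whole product.

In particular, we may take $s=s_0$ and let $s'$ run over the orbit of
$s_0$ under the mapping class group. This group maps onto $\Sp(H)$, so
$$
\big(s_0,\ \gamma\,\overline{L_{s_0}}\big)\in\mathcal{B}
\qquad\text{for all }\gamma\in\Sp(H).
$$
The fiber of $\mathcal{B}$ over $s_0$ is an algebraic subset of
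$\mathcal{G}$. The group $\Sp(H)$ is Zariski dense in $\Sp(H_\CC)$, which
acts transitively on $\mathcal{G}$. So this fiber is all of
$\mathcal{G}$, contrary to the fact that $(s_0,\Xi_0)$ is good.
\end{proof}

\begin{thm}
\label{thm: solitons}
If $1\le k<g$ and $2k(g-k)\le3g-2$, then the $k$-abelian solitons are
dense in $\cM_{g,1}$.
\end{thm}

\begin{proof}
Consider the real analytic map $s\mapsto W_s$ from $\cT^{(k)}$ to the
Grassmannian of real subspaces of dimension $2m$ in $H_\RR$. The tangent
space of the Grassmannian at $W=W_s$ is
$$
\Hom_\RR(W,H_\RR/W)\cong\Hom_\CC(L_s,H_\CC/W_\CC)
\cong\big(L_s\otimes V_{s,\CC}\big)^*,
$$
where the last isomorphism is given by $E$. By
Proposition~\ref{prop: variation}, the differential takes a tangent
vector $\kappa$ to the linear form
$$
\beta\otimes\eta\longmapsto E(\partial_\kappa\beta,\eta)
=\langle\kappa,\beta\eta\rangle .
$$
In other words, it is the transpose of the multiplication map. By
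Proposition~\ref{prop: transfer}, it is surjective at a dense set of
points. The image of every nonempty open subset of $\cT^{(k)}$ therefore
has interior points, and so contains a subspace defined over $\QQ$. As we
observed at the beginning of the section, the corresponding pointed curve
is a $k$-abelian soliton.
\end{proof}

\begin{rem}
Near a point where $s\mapsto W_s$ is a submersion, its fiber has the
expected complex dimension $3g-2-2k(g-k)$. For
$(k,g)=(2,4)$, $(2,5)$, $(2,6)$, $(3,5)$ and $(4,6)$, these dimensions are
$2$, $1$, $0$, $1$ and $0$, respectively. In the last two cases, the
abelian subvariety is tangent to the flows of all three variables $x$,
$y$ and $t$ of the KP equation.
\end{rem}

\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}
\end{document}
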